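\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diam}{diam}

\title[Boundary Lipschitz regularity without gap conditions]{Boundary Lipschitz regularity for nonuniformly elliptic systems without gap conditions}
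\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B65, 49N60}
\keywords{Regularity, Uhlenbeck structure, nonuniform ellipticity, $(p,q)$-growth, convex domains}

\begin{document}

\begin{abstract}
We prove that minimizers of radial functionals with $(p,q)$-growth and forcing term in $L(n,1)$ are Lipschitz continuous up to the part of the boundary of a convex domain where they vanish, for all $1<p\le q<\infty$. In the scalar case no upper growth condition is needed. For systems a very weak one suffices, and a counterexample shows that it cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{si}
This paper is about gradient bounds, up to the boundary, for solutions $u\colon\Omega\to\R^{N}$ to
\begin{equation}\label{sys}
-\diver\left(G'(\snr{Du})\frac{Du}{\snr{Du}}\right)=f\qquad\mbox{in }\Omega,
\end{equation}
where $\Omega\subset\R^{n}$ is bounded and convex and $G$ is a convex function. By a solution we mean a minimizer of
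\begin{equation}\label{fun}
\mathcal{F}(v;\Omega):=\int_{\Omega}\left[F(Dv)-f\cdot v\right]\dx,\qquad F(z):=G(\snr{z}).
\end{equation}
The eigenvalues of $\partial^{2}F(z)$ are $G''(\snr{z})$ and $G'(\snr{z})/\snr{z}$. The system is nonuniformly elliptic when the ellipticity ratio, that is, the quotient of the larger by the smaller, is unbounded as $\snr{z}\to\infty$.

We first recall what is known when this ratio is bounded. Interior regularity for systems of $p$-Laplacian type goes back to Uhlenbeck \cite{uh}. The borderline condition on the datum is $f\in L(n,1)$. For the Poisson equation it gives a bounded gradient by a theorem of Stein \cite{st}, and it is optimal by a result of Cianchi \cite{ci}. The same condition works for $p$-Laplacian systems, as shown by Duzaar \& Mingione \cite{dumi} and Kuusi \& Mingione \cite{kumi}. On convex domains, global bounds are due to Cianchi \& Maz'ya \cite{cm}, and Banerjee \& Lewis \cite{bl} obtained estimates that are local at the boundary.

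In the nonuniformly elliptic case the basic framework is that of the $(p,q)$-growth conditions of Marcellini \cite{ma1,ma2},
\begin{equation}\label{pq}
\snr{z}^{p-2}\,{\rm Id}\lesssim\partial^{2}F(z)\lesssim\snr{z}^{q-2}\,{\rm Id}\qquad\mbox{for }\snr{z}\ge1,\qquad 1<p\le q.
\end{equation}
For general integrands, regularity fails if $q/p$ is too large \cite{gia,ma2}. Interior Lipschitz bounds with $f\in L(n,1)$ were proved under restrictions on $q/p$ by Beck \& Mingione \cite{bemi} and Bella \& Sch\"affner \cite{bs}. See \cite{dkk} for larger ranges under a duality condition, and \cite{ma3,mp,ept} for nonpolynomial growth under pointwise upper bounds on $\partial^{2}F$. At the boundary of a convex domain, B\"ogelein \& Duzaar \& Marcellini \& Scheven \cite{bdms} treated radial integrands with $q-p<2p/n$ and $f\in L^{s}$, $s>n$. De Filippis \& Piccinini \cite[Theorem 1.1]{dp} reached $f\in L(n,1)$, for $n\ge3$, in the range
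\begin{equation}\label{gap}
q-p<\min\left\{\frac{2p}{n-1},\frac{4(p-1)}{n-3}\right\},
\end{equation}
which to our knowledge has not been improved.

The closest recent work is by Ok \cite{ok}. He proves interior Lipschitz bounds for \eqref{sys} with $f=0$, without any upper bound on $G''$, provided that $G$ is doubling and $G'(t)/t^{p-1}$ is increasing. Neither property follows from \eqref{pq}. Under \eqref{pq}, $G'$ may climb from order $t^{p-1}$ to order $t^{q-1}$ within one dyadic interval, and then stay nearly constant over many of them.

We show that no gap condition is needed for radial integrands. Our ellipticity assumption is one-sided:
\begin{equation}\label{low}
G''(t)\ge\Lambda^{-1}t^{p-2}\qquad\mbox{for }t>1,\mbox{ with }p>1.
\end{equation}
For $N=1$ we assume nothing from above. For $N\ge2$ we only limit the size of the jumps of $G$:
\begin{equation}\label{up}
\log G(2t)\le\Lambda\,G(t)^{\gamma}\qquad\mbox{for }t\ge2.
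\end{equation}
Given \eqref{low}, condition \eqref{up} holds for every $\gamma>0$, with a suitable $\Lambda$, as soon as $G$ is bounded by a polynomial. It also holds for all iterated exponentials of powers. It puts no pointwise upper bound on $G''$, which may even be a singular measure. The main result is the following.

\begin{theorem}\label{t1}
Let $n\ge3$ and assume \eqref{om}, \eqref{f0}, \eqref{low} and $f\in L(n,1)(\Omega)$. If $N\ge2$, assume also \eqref{up} for some $\gamma\in(0,1/n)$. Let $u$ be a minimizer of \eqref{fun}, and let $x_{0}\in\bar{\Omega}$ and $0<\rr\le\diam\Omega$ be such that
$$
u=0\quad\mbox{on }\partial\Omega\cap B_{\rr}(x_{0})\quad\mbox{in the sense of traces}.
$$
Then, for every $\sigma\in(0,\rr)$,
\begin{equation}\label{main}
\nr{Du}_{L^{\infty}(\Omega\cap B_{\sigma}(x_{0}))}\le c\left(\frac{1}{(\rr-\sigma)^{n}}\int_{\Omega\cap B_{\rr}(x_{0})}\left[F(Du)+1\right]\dx\right)^{d}+c\,[f]_{n,1;\Omega\cap B_{\rr}(x_{0})}^{\frac{1}{p-1}},
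\end{equation}
where
\begin{equation}\label{dd}
d:=\frac1p\quad\mbox{if }N=1,\qquad\qquad d:=\frac{1}{p(1-n\gamma)}\quad\mbox{if }N\ge2.
\end{equation}
The constant $c$ depends only on $n,p,\Lambda,\gamma$ and on the ratio $\kappa(\Omega)$ of the inradius of $\Omega$ to its diameter. The statement holds for $n=2$ as well, with $[f]_{n,1}$ replaced by the potential $\PP(f;B_{\rr}(x_{0}))$ in \eqref{pot}, provided that this is finite.
\end{theorem}

The set $\partial\Omega\cap B_{\rr}(x_{0})$ may be empty, so interior estimates are included. For polynomial growth we obtain the whole range of exponents.

\begin{corollary}\label{c1}
Let $1<p\le q<\infty$ be arbitrary. In Theorem \ref{t1}, replace \eqref{up} by $G(t)\le\Lambda t^{q}$ for $t\ge1$. Then \eqref{main} holds for all $N\ge1$ and every $d>1/p$, with $c\equiv c(n,p,q,\Lambda,d,\kappa(\Omega))$. In particular, restriction \eqref{gap} can be removed from \cite[Theorem 1.1]{dp}.
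\end{corollary}

The exponents $1/p$ and $1/(p-1)$ in \eqref{main} are those of the $p$-Laplacian. The integrands in Ok's Lipschitz theorem also fall under Corollary \ref{c1}, although in that class his estimate is scale invariant and more precise than \eqref{main}.

The proof is a De Giorgi iteration with a potential term, as in \cite{bemi,bs,dp}, and the boundary terms are discarded by convexity, as in \cite{bl,bdms,cm,dp}. The ellipticity ratio is removed from the iteration in three steps.

First, we use a Caccioppoli inequality in which the cut-off term contains $G'$ but not $G''$. An inequality with this feature, for the normalized gradient, is the key estimate of \cite{ok}. We need a boundary version on level sets, with forcing term.

Second, where $G''$ is much smaller than $G'/t$, ellipticity is lost in at most one direction, as for minimal surfaces. The classical gradient estimate \cite{bdm} then uses a Sobolev inequality on the graph. We use instead Serre's inequality for positive symmetric tensors \cite{se}, which suits vector-valued maps.

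Third, where $G'$ grows abruptly, we control the stress on the upper level sets by testing the system with $u$ minus a Lipschitz truncation of $u$. For $N=1$, a cut-off function depending on the solution, in the spirit of Korevaar \cite{ko}, makes this estimate exact. For $N\ge2$ an error remains, and this is the only reason for \eqref{up}.

It is natural to ask whether \eqref{up} is needed at all. It is.

\begin{theorem}\label{t2}
Let $n\ge3$, $N\ge2$, $p>1$ and $\gamma>2/(n-2)$. There are a convex function $G$ satisfying \eqref{f0}, \eqref{low} and \eqref{up} for some $\Lambda$, with
$$
F\in C^{\infty}(\R^{N\times n}),\qquad\partial^{2}F(z)\ge\Lambda^{-1}(1+\snr{z}^{2})^{\frac{p-2}{2}}\,{\rm Id},
$$
a bounded convex domain $\Omega$ with $0\in\partial\Omega$, and a minimizer $u$ of \eqref{fun} with $f=0$, such that $u=0$ on $\partial\Omega\cap B_{1/2}(0)$ and
$$
Du\notin L^{\infty}(\Omega\cap B_{\sigma}(0))\qquad\mbox{for every }\sigma>0.
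$$
There is also such an example with $B_{1/2}(0)\subset\Omega$.
\end{theorem}

Thus radial structure, smoothness and strong convexity do not imply Lipschitz regularity for systems, even in the interior, whereas they do for equations. Condition \eqref{up} is sharp up to the value of $\gamma$. We do not decide the range $1/n\le\gamma\le2/(n-2)$. For $n=2$ we do not reach the space $L(2,1)$, and we do not know whether \eqref{up} is needed.

\section{Preliminaries}
\subsection{Notation}
We write $B_{r}:=B_{r}(0)$. The letter $c$ denotes a positive constant that may change from line to line. Matrices carry the Euclidean norm $\snr{z}^{2}=z:z$. The columns of $z\in\R^{N\times n}$ are $z_{1},\dots,z_{n}\in\R^{N}$, and repeated indices $i,k\in\{1,\dots,n\}$ are summed. For a matrix field $A$, the row-wise divergence is $\Div A=D_{k}A_{k}$. The outer unit normal to $\partial\Omega$ is $\nu$.

\subsection{Basic tools}
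We use three known results. The first is Serre's inequality \cite[Theorem 2.3]{se}, which we need only for Lipschitz fields.

\begin{lemma}\label{serre}
Let $\Omega\subset\R^{n}$, $n\ge2$, be open, bounded and convex, and let $A$ be a Lipschitz field of symmetric, positive semidefinite $n\times n$ matrices on $\bar\Omega$. Then
$$
\left(\int_{\Omega}(\det A)^{\frac{1}{n-1}}\dx\right)^{\frac{n-1}{n}}\le c(n)\left(\int_{\Omega}\snr{\Div A}\dx+\int_{\partial\Omega}\snr{A\nu}\,{\rm d}\mathcal{H}^{n-1}\right).
$$
\end{lemma}

The second is the iteration lemma \cite[Lemma 6.1]{giu}.

\begin{lemma}\label{iter}
Let $M\colon[r_{0},r_{1}]\to[0,\infty)$ be bounded, and let $\theta\in(0,1)$, $\alpha>0$ and $A,B\ge0$. If $M(r)\le\theta M(r')+A(r'-r)^{-\alpha}+B$ whenever $r_{0}\le r<r'\le r_{1}$, then $M(r_{0})\le c(\theta,\alpha)[A(r_{1}-r_{0})^{-\alpha}+B]$.
\end{lemma}

The third is the smoothness of solutions to nondegenerate problems with standard growth. It is obtained by flattening the boundary, reflecting, and applying Tolksdorf's theorem \cite{to} and Schauder theory; see \cite[Section 5]{bdms} and \cite[Section 5.3]{dp}. We use it only qualitatively.

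\begin{lemma}\label{smooth}
Let $\Omega$ be a bounded smooth domain, $B$ a ball, $f\in C^{\infty}_{c}(\Omega,\R^{N})$ and $\bar p\ge2$. Let $g\in C^{\infty}[0,\infty)$ be linear near the origin, with $g(0)=0$, $g'(t)\approx(1+t)^{\bar p-2}$ and $t\snr{g''(t)}\lesssim(1+t)^{\bar p-2}$. If $v\in W^{1,\bar p}(\Omega\cap B,\R^{N})$ is a weak solution to \eqref{sys} in $\Omega\cap B$ with $G'=g$, and $v=0$ on $\partial\Omega\cap B$, then $v\in C^{3}(\bar\Omega\cap B,\R^{N})$.
\end{lemma}

\subsection{Convex domains}\label{cd}
Throughout,
\begin{equation}\label{om}
\Omega\subset\R^{n},\ n\ge2,\mbox{ is open, bounded and convex}.
\end{equation}
Let $x\in\bar\Omega$ and $0<\delta\le\diam\Omega$. The homothety with center $x$ and ratio $\delta/\diam\Omega$ maps $\Omega$ into $\Omega\cap B_{\delta}(x)$. Hence
\begin{equation}\label{ball}
\Omega\cap B_{\delta}(x)\mbox{ contains a ball of radius }\kappa(\Omega)\delta.
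\end{equation}
If $B_{\kappa}(y)\subset\Omega\cap B_{1}$, then $(x-y)\cdot\nu(x)\ge\kappa$ on $\partial\Omega$. Integrating $\diver(\zeta(x)(x-y))$ over $\Omega$ gives
\begin{equation}\label{trace}
\kappa\int_{\partial\Omega}\zeta\,{\rm d}\mathcal{H}^{n-1}\le\int_{\Omega}(n\zeta+2\snr{D\zeta})\dx
\end{equation}
for every Lipschitz function $\zeta\ge0$ supported in $B_{1}$. Finally, smooth convex bodies are dense in the Hausdorff distance. So for every $\eps>0$ there is a smooth convex domain $\Omega'$ with $\bar\Omega+\bar B_{\eps}\subset\Omega'\subset\Omega+B_{3\eps}$.

\subsection{Structural assumptions}\label{sa}
We assume that
\begin{equation}\label{f0}
F(z)=G(\snr{z}),\qquad G\colon[0,\infty)\to[0,\infty)\mbox{ is convex},\qquad G(0)=0,\qquad G(1)\le\Lambda.
\end{equation}
We write $G'$ for the right derivative. Inequality \eqref{low} is meant in the sense of distributions: the function $G'(t)-t^{p-1}/(\Lambda(p-1))$ is nondecreasing on $[1,\infty)$. It implies
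\begin{equation}\label{coer}
G(t)\ge t^{p}/c(p,\Lambda)\qquad\mbox{for }t\ge2.
\end{equation}
A minimizer of \eqref{fun} is a map $u\in W^{1,1}(\Omega,\R^{N})$ such that $F(Du)\in L^{1}(\Omega)$ and $\mathcal{F}(u;\Omega)\le\mathcal{F}(v;\Omega)$ for all $v\in u+W^{1,1}_{0}(\Omega,\R^{N})$. By \eqref{coer}, $u\in W^{1,p}(\Omega,\R^{N})$.

If $G(t)\le\Lambda t^{q}$ for $t\ge1$, then \eqref{coer} gives \eqref{up} for every $\gamma>0$, with a constant depending on $p,q,\Lambda,\gamma$. The integrands of \cite{dp}, after subtracting $F(0)$, satisfy \eqref{f0}, \eqref{low} and this polynomial bound. Therefore Corollary \ref{c1} follows from Theorem \ref{t1}.

\section{De Giorgi type iteration and nonlinear potentials}\label{dgp}
Given a ball $B_{\rr}(x_{0})$, let $f^{*}$ be the nonincreasing rearrangement of $\snr{f}\one_{\Omega\cap B_{\rr}(x_{0})}$. We set
$$
[f]_{n,1;\Omega\cap B_{\rr}(x_{0})}:=\int_{0}^{\infty}s^{\frac1n}f^{*}(s)\frac{\ds}{s},\qquad
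\omega(s)^{2}:=\int_{0}^{s}f^{*}(t)^{2}\,{\rm d}t=\sup_{A\subset\Omega\cap B_{\rr}(x_{0}),\ \snr{A}\le s}\int_{A}\snr{f}^{2}\dx,
$$
and
\begin{equation}\label{pot}
\PP(f;B_{\rr}(x_{0})):=\int_{0}^{\rr^{n}}s^{\frac1n-\frac12}\omega(s)\frac{\ds}{s}.
\end{equation}
The function $\omega$ is nondecreasing and $\omega(2s)^{2}\le2\omega(s)^{2}$. The potential $\PP$ increases with the ball. It is unchanged when $f$, $\Omega$, $B_{\rr}(x_{0})$ are replaced by $\rr f(x_{0}+\rr\,\cdot)$, $(\Omega-x_{0})/\rr$, $B_{1}$. Since $\omega(s)\le\sum_{j\ge1}(2^{-j}s)^{1/2}f^{*}(2^{-j}s)$, for $n\ge3$ we have
\begin{equation}\label{lor}
\PP(f;B_{\rr}(x_{0}))\le\sum_{j\ge1}2^{-j(\frac12-\frac1n)}[f]_{n,1;\Omega\cap B_{\rr}(x_{0})}= c(n)[f]_{n,1;\Omega\cap B_{\rr}(x_{0})}.
\end{equation}
For $n=2$, the potential is finite if, for instance, $f\in L^{s}$ with $s>2$.

In the next lemma, $\omega$ and $\PP:=\PP(f;B_{1})$ refer to the unit ball, and
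$$
\Psi(S,a):=Sa+(Sa)^{1/2}\omega(a).
$$
In the application, $a(k,r)$ will be the measure of a level set of the gradient, and $m(k,r)$ the integral of the stress over that set.

\begin{lemma}\label{dg}
Let $g\colon[8,12]\to[1,\infty)$ be nondecreasing, and let $\Gamma:=2g(12)$, $E>0$, $\delta_{*}\ge0$ and $c_{0}\ge1$. Let $a,m\colon[10,11]\times[1/8,1/4]\to[0,\infty)$ be nonincreasing in the first variable and nondecreasing in the second. Suppose that, whenever $\tau,\delta>0$ and the arguments are admissible,
\begin{gather}
m(k,r)\le\Gamma a(k,r),\qquad\qquad a(k+\tau,r)\le\frac{E}{\tau g(k)},\label{h1}\\
a(k+\tau,r)^{2-\frac2n}\le c_{0}\,g(k)^{\frac1n-1}a(k,r+\delta)\left(\frac{m(k,r+\delta)}{\tau\delta^{2}}+\frac{\omega(a(k,r+\delta))^{2}}{\tau^{2}}\right),\label{h2}\\
m(k,r)\le\tfrac14m(k,r+\delta_{*})+c_{0}\Psi\big(g(k),a(k,r+\delta_{*})\big).\label{h3}
\end{gather}
There is $\eps_{0}\equiv\eps_{0}(n,c_{0})>0$ such that $a(11,1/8)=0$ whenever $E+\PP+\delta_{*}\log\Gamma\le\eps_{0}$.
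\end{lemma}

\begin{proof}
Constants depend only on $n$ and $c_{0}$.

\subsubsection*{Step 1: choice of the levels}
As in Borel's growth lemma, we look for an interval on which $g$ at most doubles. Let $h_{j}:=c_{n}2^{-j/(n+2)}$ for $j\ge0$, with $c_{n}$ such that $2\sum_{j}h_{j}=1$. Let $b_{0}:=10$ and $b_{j+1}:=b_{j}+2h_{j}<11$. Since $g$ is bounded, there is a first index $j$ with $g(b_{j+1})\le2g(b_{j})$, and for this index $g(b_{j})\ge2^{j}$. With $b:=b_{j}$, $h:=h_{j}$ and $\Sigma:=g(b)$ we thus have
\begin{equation}\label{win}
1\le\Sigma\le g\le2\Sigma\quad\mbox{on }[b,b+2h]\subset[10,11],\qquad\qquad h^{n+2}\Sigma\ge c_{n}^{n+2}.
\end{equation}
For $j\ge0$ define
$$
a_{j}:=\frac{2^{-j}E}{h\Sigma},\qquad\omega_{j}:=\omega(a_{j}),\qquad M_{j}:=2^{\frac{j}{2n}}\Sigma a_{j}+(\Sigma a_{j})^{1/2}\omega_{j}.
$$
Then $M_{j}\le2M_{j+1}$, and $\Psi(g(k),a_{j})\le2M_{j}$ for $k\in[b,b+2h]$. Next let $\delta_{j}:=c_{n}'2^{-j/(4n)}$, with $c_{n}'$ such that $\sum_{j}\delta_{j}=1/16$, and
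$$
\tau_{j}:=C\left[2^{-\frac{j}{2n}}(\Sigma a_{0}^{2})^{\frac1n}+\Sigma^{-\frac{n-1}{2n}}a_{j}^{\frac1n-\frac12}\omega_{j}\right],
$$
where $C\equiv C(n,c_{0})\ge1$ is fixed in Step 2. By \eqref{win}, and since $(n-1)/(2n)\ge1/(n+2)$,
$$
a_{0}\le cE,\qquad(\Sigma a_{0}^{2})^{\frac1n}=E^{\frac2n}(h^{2}\Sigma)^{-\frac1n}\le cE^{\frac2n}h,\qquad\Sigma^{-\frac{n-1}{2n}}\le ch.
$$
For small $\eps_{0}$ we have $a_{0}\le1/2$. Integrating over the intervals $(a_{j},2a_{j})$ then gives $\sum_{j}a_{j}^{1/n-1/2}\omega_{j}\le c\PP$. Hence, with $J:=\lceil2n\log_{2}\Gamma\rceil$, we may choose $\eps_{0}$ so small that
$$
\sum_{j}\tau_{j}\le cCh\,(E^{\frac2n}+\PP)\le h,\qquad\qquad2J\delta_{*}\le\frac1{16}.
$$
Consequently the sequences
$$
k_{0}:=b+h,\quad k_{j+1}:=k_{j}+\tau_{j},\qquad r_{0}:=\tfrac14-J\delta_{*},\quad r_{j+1}:=r_{j}-\delta_{j}-\delta_{*}\one_{\{j<J\}}
$$
stay in $[b,b+2h]$ and in $[1/8,1/4]$, respectively.

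\subsubsection*{Step 2: iteration}
We prove by induction that
\begin{equation}\label{ind}
a(k_{j},r_{j})\le a_{j},\qquad\qquad m(k_{j},r_{j})\le4c_{0}M_{j}.
\end{equation}
By \eqref{h1}, $a(k_{0},1/4)\le a_{0}$ and $m(k_{0},1/4)\le\Gamma a_{0}$. Applying \eqref{h3} $J$ times at the level $k_{0}$ gives
$$
m(k_{0},r_{0})\le4^{-J}\Gamma a_{0}+\tfrac83c_{0}M_{0}\le4c_{0}M_{0},
$$
which proves \eqref{ind} for $j=0$. Suppose \eqref{ind} holds for some $j$. Since $\tau_{j},\delta_{j}\le1$, Young's inequality gives
$$
\frac{M_{j}}{\tau_{j}\delta_{j}^{2}}\le\frac{2^{1+\frac{j}{2n}}\Sigma a_{j}}{\tau_{j}\delta_{j}^{4}}+\frac{\omega_{j}^{2}}{\tau_{j}^{2}}.
$$
Inserting this in \eqref{h2} and using the definitions of $\delta_{j}$ and $\tau_{j}$, we find
$$
\left(\frac{a(k_{j+1},r_{j}-\delta_{j})}{a_{j}}\right)^{2-\frac2n}\le c\,\frac{2^{\frac{j}{2n}}(\Sigma a_{j}^{2})^{\frac1n}}{\tau_{j}\delta_{j}^{4}}+c\,\frac{\Sigma^{\frac1n-1}a_{j}^{\frac2n-1}\omega_{j}^{2}}{\tau_{j}^{2}}\le\frac{c}{C}.
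$$
We fix $C$ so that $c/C\le1/4$. Then $a(k_{j+1},r_{j+1})\le a(k_{j+1},r_{j}-\delta_{j})\le a_{j+1}$.

It remains to bound $m$. If $j<J$, then \eqref{h3} yields
$$
m(k_{j+1},r_{j+1})\le\tfrac14m(k_{j},r_{j})+2c_{0}M_{j+1}\le c_{0}M_{j}+2c_{0}M_{j+1}\le4c_{0}M_{j+1}.
$$
If $j\ge J$, then $\Gamma\le2^{j/(2n)}$, and \eqref{h1} yields $m(k_{j+1},r_{j+1})\le\Gamma a_{j+1}\le M_{j+1}$. This proves \eqref{ind}, so $a(11,1/8)\le a_{j}\to0$.
\end{proof}

\section{A priori estimates}\label{apr}
In this section $\Omega$ is smooth, bounded and convex, with $0\in\bar\Omega$. The function $g\in C^{\infty}[0,\infty)$ is linear near the origin, with $g(0)=0$ and $g'>0$, and $G(t):=\int_{0}^{t}g\ds$. We take $f\in C^{\infty}_{c}(\Omega,\R^{N})$ and a solution $v\in C^{3}(\bar\Omega\cap B_{R},\R^{N})$ to
\begin{equation}\label{reg}
\begin{cases}
\ -\Div\big(g(w)e\big)=f&\mbox{in }\Omega\cap B_{R},\\
\ v=0&\mbox{on }\partial\Omega\cap B_{R},
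\end{cases}
\qquad\mbox{where}\quad w:=\snr{Dv},\quad e:=\frac{Dv}{w}.
\end{equation}
In Sections \ref{scac}--\ref{stail} we work under the normalization
\begin{equation}\label{norm}
\begin{gathered}
R=1,\qquad\Omega\cap B_{1}\mbox{ contains a ball of radius }\kappa,\\
w\le12\ \mbox{ in }\Omega\cap B_{1},\qquad g(8)\ge1,\qquad g'\ge1\ \mbox{ on }[8,12].
\end{gathered}
\end{equation}
There, constants depend only on $n$ and $\kappa$, integrals are over $\Omega\cap B_{1}$ unless otherwise stated, and functions of one variable such as $g$ and $g'$ are evaluated at $w$ when no argument is shown.

\subsection{A Caccioppoli type inequality}\label{scac}
On $\{w>0\}$ define the $n\times n$ matrix
$$
P:={\rm Id}-e^{T}e,\qquad\mbox{that is,}\quad P_{ik}=\delta_{ik}-e_{i}\cdot e_{k}.
$$
The matrix $e^{T}e$ is positive semidefinite with trace one. Hence $0\le P\le{\rm Id}$, and at least $n-1$ eigenvalues of $P$ are not smaller than $1/2$. With $eDw=e_{k}D_{k}w\in\R^{N}$, we put
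$$
Q:=g\,\langle PDw,Dw\rangle+g'\snr{eDw}^{2}.
$$

\begin{lemma}\label{lcac}
Let $H$ be Lipschitz, piecewise $C^{1}$ and nondecreasing on $[0,12]$, with $H=0$ on $[0,8]$. Let $\eta\ge0$ be Lipschitz with compact support in $B_{1}$. Then
\begin{equation}\label{cac}
\int\eta^{2}\left[H'Q+Hg\snr{De}^{2}\right]\dx\le c\int Hg\snr{D\eta}^{2}\dx+c\int\eta^{2}\snr{f}^{2}\left(H+\frac{H'}{g'}\right)\dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $X:=g(w)e$, which is of class $C^{2}$, and define the vector field
$$
Y_{i}:=D_{k}X_{i}\cdot D_{k}v-D_{k}X_{k}\cdot D_{i}v.
$$
We compute on $\{w>0\}$. There $e:D_{k}e=0$, and
$$
D_{k}X_{i}=g'D_{k}w\,e_{i}+gD_{k}e_{i},\qquad D_{k}D_{i}v=D_{k}w\,e_{i}+wD_{k}e_{i}.
$$
The terms containing $g'$ cancel in $Y$, so that
\begin{equation}\label{y1}
Y_{i}=wg\,(e_{k}\cdot D_{k}e_{i}-e_{i}\cdot\Div e),\qquad\qquad\snr{Y}\le(1+\sqrt n)\,wg\snr{De}.
\end{equation}
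The third derivatives cancel in $\diver Y$, and $D_{k}X_{k}=-f$. Hence
\begin{equation}\label{y2}
\diver Y=D_{k}X_{i}\cdot D_{k}D_{i}v+f\cdot\Delta v=g'\snr{Dw}^{2}+wg\snr{De}^{2}+f\cdot\Delta v.
\end{equation}
Multiplying $D_{k}D_{i}v=D_{i}D_{k}v$ by $e_{k}$ and summing over $k$ gives $w\,e_{k}\cdot D_{k}e_{i}=(PDw)_{i}$. So the definition of $Y$ and the system also give $Y=gPDw+wg'e^{T}eDw+we^{T}f$, whence
\begin{equation}\label{y3}
Y\cdot Dw=g\langle PDw,Dw\rangle+wg'\snr{eDw}^{2}+wf\cdot eDw.
\end{equation}
On $\partial\Omega\cap\{w>0\}$ we have $e_{i}=\nu_{i}\xi$ for a unit vector $\xi\in\R^{N}$, because $v$ vanishes there. By \eqref{y1},
\begin{equation}\label{y4}
Y\cdot\nu=-wg\,\xi\cdot(\delta_{ik}-\nu_{i}\nu_{k})D_{k}e_{i}=-wg\,(\delta_{ik}-\nu_{i}\nu_{k})D_{k}\nu_{i}\le0.
\end{equation}
Here only tangential derivatives occur, and the last factor is the sum of the principal curvatures of the convex hypersurface $\partial\Omega$.

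On $\{w\ge8\}$ we have $g,g'\ge1$, $w\le12$ and $\snr{\Delta v}\le\snr{Dw}+12\sqrt n\snr{De}$. By Young's inequality, \eqref{y2} and \eqref{y3} imply
$$
\diver Y\ge2g\snr{De}^{2}-c\snr{f}^{2},\qquad\qquad Y\cdot Dw\ge Q-c\snr{f}^{2}/g'.
$$
By \eqref{y4}, $\int\diver(\eta^{2}HY)\dx\le0$. Therefore, using \eqref{y1},
$$
\int\eta^{2}\left[H'\,Y\cdot Dw+H\diver Y\right]\dx\le2\int\eta H\snr{Y}\snr{D\eta}\dx\le\int\eta^{2}Hg\snr{De}^{2}\dx+c\int Hg\snr{D\eta}^{2}\dx.
$$
The last two displays give \eqref{cac}.
\end{proof}

\subsection{Cut-off functions adapted to the solution}\label{scut}
Let $E:=\int G(w)\dx$. We assume $E>0$, since otherwise $w\equiv0$. Define $\ell>0$ by
\begin{equation}\label{ell}
\snr{B_{\ell}}=E/g(8),
\end{equation}
and assume that $E$ is so small, depending on $n$, that $24\ell\le1/16$.

Extend $v$ by zero to $B_{1}$; the extension is $12$-Lipschitz. For $x\in B_{3/4}$, let $\bar v(x)$ be the average of $v$ over $B_{\ell}(x)$. Then $\snr{v-\bar v}\le12\ell$. Since $G(t)\ge g(8)(t-8)$, we also have
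$$
\snr{D\bar v}\le8+\snr{B_{\ell}}^{-1}\int(w-8)_{+}\dx\le9.
$$
The map $y\mapsto(1-12\ell/\snr{y})_{+}\,y$ is $1$-Lipschitz on $\R^{N}$. Let $\tilde v$ be its composition with $\bar v$, so that $\snr{D\tilde v}\le9$ and $\tilde v=0$ wherever $v=0$. The difference $\hat v:=v-\tilde v$ satisfies, in $B_{3/4}$,
\begin{equation}\label{hat}
\snr{\hat v}\le24\ell\le\tfrac1{16},\qquad\snr{D\hat v}\le21,\qquad\hat v=0\ \mbox{ on }\partial\Omega,\qquad e:D\hat v\ge1\ \mbox{ on }\{w>10\}.
\end{equation}
In place of concentric balls we use the sets
$$
U_{r}:=\{x\in\Omega\cap B_{3/4}\colon\phi(x)<r\},\qquad\phi(x):=\tfrac12\snr{x}-\snr{\hat v(x)},\qquad r\in[\tfrac18,\tfrac14].
$$
Note that $\snr{D\phi}\le22$ and $\Omega\cap B_{1/4}\subset U_{r}\subset B_{5/8}$. For $1/8\le r<r+\delta\le1/4$ define
$$
\chi_{r,\delta}:=\min\{(r+\delta-\phi)_{+}/\delta,1\},
$$
extended by zero outside $B_{3/4}$. It equals $1$ on $U_{r}$, vanishes on $\Omega\setminus U_{r+\delta}$, and satisfies $\snr{D\chi_{r,\delta}}\le22/\delta$. Finally, for $k\in[10,11]$, we set
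$$
A(k,r):=U_{r}\cap\{w>k\},\qquad a(k,r):=\snr{A(k,r)},\qquad m(k,r):=\int_{A(k,r)}g\dx.
$$
These functions satisfy \eqref{h1}, because $g(w)\le g(12)$ and $G(k+\tau)\ge\tau g(k)$.

\subsection{Decay of the level sets}
\begin{lemma}\label{llev}
Inequality \eqref{h2} holds with a constant $c_{0}\equiv c_{0}(n,\kappa)$.
\end{lemma}

\begin{proof}
Write $a:=a(k,r+\delta)$ and $m:=m(k,r+\delta)$. Take $\eta:=\chi_{r,\delta}$ and $H(t):=\min\{(t-k)_{+}/\tau,1\}$. Since $\tau\le1$, Lemma \ref{lcac} gives
\begin{equation}\label{rr}
\int\eta^{2}\left[H'Q+Hg\snr{De}^{2}\right]\dx\le c\mathcal{R},\qquad\mathcal{R}:=\frac{m}{\delta^{2}}+\frac{\omega(a)^{2}}{\tau}.
\end{equation}
Let $\eps:=g(k)^{-1/2}\le1$ and $\zeta:=\eta H(w)$. We apply Lemma \ref{serre} to the field $A:=\zeta(P+\eps\,{\rm Id})$, extended by zero where $\zeta=0$.

On $A(k+\tau,r)$ we have $\zeta=1$, so $\det A\ge2^{1-n}\eps$ there. On $\partial\Omega$ we have $P\nu=0$, so $\snr{A\nu}=\eps\zeta$. Moreover $\snr{\Div P}\le c\snr{De}$. Lemma \ref{serre} and \eqref{trace} thus give
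\begin{align*}
\eps^{\frac1n}a(k+\tau,r)^{\frac{n-1}{n}}&\le c\int\left[\snr{PD\zeta}+\eps\snr{D\zeta}+\zeta\snr{De}+\zeta\right]\dx\\
&\le c\int\eta H'\left(\snr{PDw}+\eps\snr{Dw}\right)\dx+c\int\eta H\snr{De}\dx+\frac{ca}{\delta}.
\end{align*}
On $\{w>k\}$ we have $g\ge\eps^{-2}\ge1$ and $g'\ge1$. Hence
$$
\snr{PDw}^{2}\le\langle PDw,Dw\rangle\le\eps^{2}Q,\qquad\snr{Dw}^{2}=\langle PDw,Dw\rangle+\snr{eDw}^{2}\le Q,\qquad a\le\eps^{2}m.
$$
By H\"older's inequality, \eqref{rr} and $H'\le1/\tau$, each of the three terms above is at most $c\,\eps(a\mathcal{R}/\tau)^{1/2}$. Squaring, we obtain $a(k+\tau,r)^{2-2/n}\le c\,\eps^{2-2/n}a\mathcal{R}/\tau$, which is \eqref{h2}.
\end{proof}

\subsection{Control of the stress}\label{stail}
\begin{lemma}\label{ltail}
Inequality \eqref{h3} holds with a constant $c_{0}\equiv c_{0}(n)$, and with
$$
\delta_{*}:=0\quad\mbox{if }N=1,\qquad\qquad\delta_{*}:=3000\,\ell\quad\mbox{if }N\ge2.
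$$
\end{lemma}

\begin{proof}
Write $S:=g(k)\ge1$, $r':=r+\delta_{*}$ and $a:=a(k,r')$. Let
$$
K(t):=\min\{(g(t)/S-1)_{+},1\}.
$$
This function vanishes on $[0,k]$ and satisfies $K'/g'\le1$ and $K'g^{2}/g'\le4S$. At every point either $g\le2S$ or $K=1$, so
\begin{equation}\label{mT}
m(k,r)\le2Sa+T,\qquad\mbox{where}\quad T:=\int_{U_{r}}Kg\dx.
\end{equation}
Let $\eta$ and $\zeta$ be Lipschitz on $\bar\Omega$, with values in $[0,1]$ and in $\R^{N}$ respectively. Suppose that $\eta=0$ on $\Omega\setminus U_{r'}$, that $\snr{\zeta}\le\eta$, and that $\zeta=0$ on $\partial\Omega$. Testing \eqref{reg} with $K(w)\zeta$ gives
\begin{align*}
\int Kg\,e:D\zeta\dx&=\int Kf\cdot\zeta\dx-\int K'g\,\zeta\cdot eDw\dx\\
&\le a^{1/2}\omega(a)+(4Sa)^{1/2}\left(\int\eta^{2}K'g'\snr{eDw}^{2}\dx\right)^{1/2}.
\end{align*}
We estimate the last integral by Lemma \ref{lcac} with $H=K$, and arrive at
\begin{equation}\label{test}
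\int Kg\,e:D\zeta\dx\le c(Sa)^{1/2}\left[\left(\int Kg\snr{D\eta}^{2}\dx\right)^{1/2}+\omega(a)\right].
\end{equation}

\subsubsection*{Case $N=1$}
Here $r'=r$. With $\psi(x):=r-\snr{x}/2$, we take
$$
\eta:=(r-\phi)_{+}=(\psi+\snr{\hat v})_{+},\qquad\qquad\zeta:=(\psi+\hat v)_{+}-(\psi-\hat v)_{+},
$$
both extended by zero outside $B_{3/4}$. They are admissible by \eqref{hat}. On $\{w>10\}$ we have $e\cdot D(\hat v\pm\psi)\ge1/2$, and therefore, almost everywhere on this set,
$$
e\cdot D\zeta=\one_{\{\psi+\hat v>0\}}\,e\cdot D(\hat v+\psi)+\one_{\{\psi-\hat v>0\}}\,e\cdot D(\hat v-\psi)\ge\tfrac12\one_{U_{r}}.
$$
Also $\snr{D\eta}\le22\cdot\one_{U_{r}}$. So \eqref{test} becomes $T\le c(Sa)^{1/2}[T^{1/2}+\omega(a)]$, and Young's inequality gives $T\le c\Psi(S,a)$. Now \eqref{h3} follows from \eqref{mT}.

\subsubsection*{Case $N\ge2$}
With $\chi:=\chi_{r,\delta_{*}}$, we take $\eta:=24\ell\chi$ and $\zeta:=\chi\hat v$. Then $\snr{D\eta}\le\frac15\one_{U_{r'}}$. By \eqref{hat}, $e:D\zeta\ge\chi-\snr{D\eta}$ on $\{w>10\}$. With $m:=m(k,r')$, inequality \eqref{test} gives
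$$
T\le\frac{m}{5}+c(Sa)^{1/2}\left[m^{1/2}+\omega(a)\right]\le\frac m4+c\Psi(S,a).
$$
Again \eqref{h3} follows from \eqref{mT}.
\end{proof}

\subsection{$L^{\infty}$-bound}
Lemmas \ref{llev} and \ref{ltail} verify the hypotheses of Lemma \ref{dg}. Its conclusion $a(11,1/8)=0$ implies $w\le11$ in $\Omega\cap B_{1/4}$. Recalling \eqref{ell}, we have proved the following.

\begin{lemma}\label{drop}
Assume \eqref{norm}, and let $E:=\int_{\Omega\cap B_{1}}G(w)\dx$. There is $\eps_{1}\equiv\eps_{1}(n,\kappa)>0$ such that $w(0)\le11$, provided that $E+\PP(f;B_{1})\le\eps_{1}$ and, if $N\ge2$,
\begin{equation}\label{small}
\big(E/g(8)\big)^{1/n}\log\big(2g(12)\big)\le\eps_{1}.
\end{equation}
\end{lemma}

We now drop the normalization \eqref{norm}. We assume instead that, for some $L\ge1$ and $\gamma\in(0,1/n)$,
\begin{equation}\label{ap}
g'(t)\ge L^{-1}t^{p-2}\ \mbox{ for }t\ge2,\qquad\mbox{and, if }N\ge2,\qquad\log g(3t/2)\le L\,G(t)^{\gamma}\ \mbox{ for }t\ge8.
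\end{equation}

\begin{proposition}\label{papr}
Assume \eqref{ap}, $0<R\le1\le\diam\Omega$ and $\kappa(\Omega)\ge\kappa$. Let $v$ solve \eqref{reg}, and let $d$ be as in \eqref{dd}. Then, for $0<\sigma<R$,
\begin{equation}\label{lip}
\nr{Dv}_{L^{\infty}(\Omega\cap B_{\sigma})}\le c\left(\frac{\mathcal{E}}{(R-\sigma)^{n}}\right)^{d}+c\,\PP(f;B_{R})^{\frac{1}{p-1}},\qquad\mathcal{E}:=1+\int_{\Omega\cap B_{R}}G(\snr{Dv})\dx,
\end{equation}
with $c\equiv c(n,p,L,\gamma,\kappa)$.
\end{proposition}

\begin{proof}
Let $M(r):=\sup_{\Omega\cap B_{r}}w$, which is finite for $r<R$, and let $\PP:=\PP(f;B_{R})$. Fix $0<r<r+\delta<R$ and put $t:=M(r+\delta)/12$. We claim that $M(r)\le11t$ if
\begin{equation}\label{large}
t\ge C\left[(\mathcal{E}\delta^{-n})^{d}+\PP^{\frac{1}{p-1}}\right]
\end{equation}
for a sufficiently large $C\equiv C(n,p,L,\gamma,\kappa)\ge1$. Note that \eqref{large} implies $t\ge1$.

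Given $x\in\Omega\cap B_{r}$, define
$$
v_{*}(y):=\frac{v(x+\delta y)}{t\delta},\qquad g_{*}(s):=\frac{g(ts)}{\beta t^{p-1}},\qquad f_{*}(y):=\frac{\delta f(x+\delta y)}{\beta t^{p-1}}.
$$
By \eqref{ap} we can choose $\beta\equiv\beta(p,L)\in(0,1]$ so that $g_{*}(8)\ge1$ and $g_{*}'\ge1$ on $[8,12]$. Then $v_{*}$ solves \eqref{reg} in $B_{1}$, with data $g_{*}$, $f_{*}$ and domain $(\Omega-x)/\delta$. By \eqref{ball}, the normalization \eqref{norm} holds. The energy $E_{*}$ of $v_{*}$ and the potential of $f_{*}$ satisfy
$$
E_{*}\le\frac{\mathcal{E}}{\beta t^{p}\delta^{n}},\qquad\PP(f_{*};B_{1})\le\frac{\PP}{\beta t^{p-1}},\qquad\frac{E_{*}}{g_{*}(8)}\le\frac{\mathcal{E}}{\delta^{n}t\,g(8t)}\le\frac{8\mathcal{E}}{\delta^{n}G(8t)}.
$$
Since $d\ge1/p$ and $\mathcal{E}\delta^{-n}\ge1$, condition \eqref{large} gives $E_{*}+\PP(f_{*};B_{1})\le\eps_{1}$ for large $C$.

If $N\ge2$, then \eqref{ap} gives $G(8t)\ge t^{p}/c$ and $\log(2g_{*}(12))\le c\,G(8t)^{\gamma}$. Therefore
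$$
\left(\frac{E_{*}}{g_{*}(8)}\right)^{1/n}\log\big(2g_{*}(12)\big)\le c\left(\frac{\mathcal{E}}{\delta^{n}G(8t)^{1-n\gamma}}\right)^{1/n}\le c\left(\frac{\mathcal{E}}{\delta^{n}t^{1/d}}\right)^{1/n},
$$
and \eqref{small} also holds for large $C$. Lemma \ref{drop} now gives $w(x)\le11t$, which proves the claim.

Whether or not \eqref{large} holds, we conclude that
$$
M(r)\le\tfrac{11}{12}M(r+\delta)+12C\left[(\mathcal{E}\delta^{-n})^{d}+\PP^{\frac{1}{p-1}}\right].
$$
Lemma \ref{iter} on the interval $[\sigma,(\sigma+R)/2]$ yields \eqref{lip}.
\end{proof}

\section{Approximation scheme}\label{as}
We now transfer \eqref{lip} to the minimizer $u$ of Theorem \ref{t1}. Replacing $u$ and $f$ by $u(x_{0}+\rr\,\cdot)/\rr$ and $\rr f(x_{0}+\rr\,\cdot)$, which leaves $G$ and $\kappa(\Omega)$ unchanged, we may assume that $x_{0}=0$ and $\rr=1\le\diam\Omega$. Fix $\sigma\in(0,1)$ and let $R:=(1+\sigma)/2$.

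\subsection{Approximation of the domain and of the data}
Extend $u$ by zero to $B_{1}\setminus\Omega$, so that $u\in W^{1,p}(B_{1},\R^{N})$, and set $f=0$ outside $\Omega\cap B_{1}$. Note that $f\in L^{n}(\R^{n})$. Let $\tilde u_{j}$ and $f_{j}$ be standard mollifications of $u$ and $f$ at a scale $\eps_{j}\le(1-R)/6$. We let $\eps_{j}\to0$ so slowly that $\nr{D\tilde u_{j}}_{L^{\infty}(B_{R})}^{2}/j\to0$.

By Section \ref{cd} there are smooth convex domains $\Omega_{j}$ with $\bar\Omega+\bar B_{\eps_{j}}\subset\Omega_{j}\subset\Omega+B_{3\eps_{j}}$. Then $\kappa(\Omega_{j})\ge\kappa(\Omega)/2$, the map $\tilde u_{j}$ vanishes in $B_{R}\setminus\Omega_{j}$, and $f_{j}\in C^{\infty}_{c}(\Omega_{j},\R^{N})$. Jensen's inequality gives
\begin{equation}\label{jen}
\int_{B_{R}}F(D\tilde u_{j})\dx\le\int_{B_{R+\eps_{j}}}F(Du)\dx,\qquad\qquad\PP(f_{j};B_{R})\le\PP(f;B_{1}),
\end{equation}
where the potential of $f_{j}$ is computed on $\Omega_{j}$.

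\subsection{Approximating Dirichlet problems}
Write $G'=g^{0}+g^{1}$, where $g^{0}(t):=(t^{p-1}-1)_{+}/(\Lambda(p-1))$. By \eqref{f0} and \eqref{low}, $g^{1}$ is nonnegative and nondecreasing. For $j\ge2$ let
$$
\hat g_{j}(t):=g^{0}(t)+g^{1}(\min\{t,j\})\quad\mbox{for }t\ge0,\qquad\qquad\hat g_{j}(t):=0\quad\mbox{for }t<0.
$$
Take $0\le\psi\in C^{\infty}_{c}(0,1)$ with integral one, and define
$$
g_{j}(t):=\frac tj+\int_{0}^{1}\hat g_{j}\left(t-\frac sj\right)\psi(s)\ds.
$$
Let $G_{j}$ and $\hat G_{j}$ be the primitives of $g_{j}$ and $\hat g_{j}$ that vanish at zero. Then $\hat G_{j}=G$ on $[0,j]$, and
\begin{equation}\label{gj}
\hat G_{j}(t-1/j)\le G_{j}(t)\le G(t)+t^{2}/j\qquad\mbox{for }t\ge0.
\end{equation}
In particular, $G_{j}\to G$ locally uniformly.

The function $g_{j}$ is smooth, equals $t/j$ near the origin, and satisfies $g_{j}'\ge1/j$. For $t\ge j+1$ it is the sum of an affine function and a mollification of $g^{0}$. So Lemma \ref{smooth} applies to $g_{j}$, with $\bar p:=\max\{p,2\}$.

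We check that $g_{j}$ satisfies \eqref{ap} with $L\equiv L(p,\Lambda,\gamma)$ independent of $j$. The first condition comes from the term $g^{0}$, and it implies $G_{j}(t)\ge t^{p}/c$ for $t\ge8$. For the second, let $t\ge8$, $s:=\min\{t-1,j\}\ge2$ and $\tau:=\min\{3t/2,j\}\le2s-1$. By convexity, \eqref{up} and \eqref{gj},
$$
g^{1}(\tau)\le G'(\tau)\le G(2s)\le\exp\big(\Lambda G(s)^{\gamma}\big)\le\exp\big(\Lambda G_{j}(t)^{\gamma}\big).
$$
Hence $g_{j}(3t/2)\le ct^{\bar p-1}+\exp(\Lambda G_{j}(t)^{\gamma})$, and the second condition follows.

Let $u_{j}$ be the minimizer of
$$
v\mapsto\int_{\Omega_{j}\cap B_{R}}\left[G_{j}(\snr{Dv})-f_{j}\cdot v\right]\dx\qquad\mbox{in }\tilde u_{j}+W^{1,\bar p}_{0}(\Omega_{j}\cap B_{R},\R^{N}),
$$
extended by zero to $B_{R}$. It vanishes on $\partial\Omega_{j}\cap B_{R}$. By Lemma \ref{smooth} it is a $C^{3}$ solution to \eqref{reg}, so Proposition \ref{papr} applies to $u_{j}$ with a constant independent of $j$.

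\subsection{Convergence and proof of Theorem \ref{t1}}
Let $E_{j}:=\int_{B_{R}}G_{j}(\snr{Du_{j}})\dx$. By minimality, \eqref{jen}, \eqref{gj} and the choice of $\eps_{j}$,
\begin{equation}\label{ej}
E_{j}\le\int_{B_{R}}F(Du)\dx+\int_{B_{R}}f_{j}\cdot(u_{j}-\tilde u_{j})\dx+o(1).
\end{equation}
The second integral is at most $c\nr{f}_{L^{n}}\nr{Du_{j}-D\tilde u_{j}}_{L^{1}(B_{R})}$ by Sobolev's inequality, while $G_{j}(t)\ge t^{p}/c-c$. Hence $E_{j}$ is bounded and $u_{j}$ is bounded in $W^{1,p}(B_{R},\R^{N})$. Along a subsequence, $u_{j}\to\bar u$ weakly in $W^{1,p}$ and strongly in $L^{n/(n-1)}$. The difference $\bar u-u$ lies in $W^{1,p}_{0}(B_{R},\R^{N})$ and vanishes almost everywhere outside $\Omega$. Since $\Omega\cap B_{R}$ is convex, it lies in $W^{1,p}_{0}(\Omega\cap B_{R},\R^{N})$.

By Proposition \ref{papr}, the gradients $Du_{j}$ are uniformly bounded on each $B_{r}$ with $r<R$. Since $G_{j}\to G$ locally uniformly, lower semicontinuity gives
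$$
\int_{B_{r}}F(D\bar u)\dx\le\liminf_{j}\int_{B_{r}}F(Du_{j})\dx\le\liminf_{j}E_{j}.
$$
We let $r\to R$, and then use \eqref{ej} and the minimality of $u$:
\begin{equation}\label{chain}
\int_{B_{R}}F(D\bar u)\dx\le\limsup_{j}E_{j}\le\int_{B_{R}}\left[F(Du)+f\cdot(\bar u-u)\right]\dx\le\int_{B_{R}}F(D\bar u)\dx.
\end{equation}
So equality holds throughout, and $\bar u$ is also a minimizer in $\Omega\cap B_{R}$. Comparing with $(u+\bar u)/2$ shows that, for almost every $x$, the integrand $F$ is affine on the segment joining $Du(x)$ and $D\bar u(x)$. By \eqref{low}, $F$ is strictly convex near every point of $\{\snr{z}>1\}$. Hence, almost everywhere, either $Du=D\bar u$, or both $\snr{Du}\le1$ and $\snr{D\bar u}\le1$. With \eqref{chain} and \eqref{f0}, this gives
$$
\snr{Du}\le\max\{1,\snr{D\bar u}\},\qquad\qquad\limsup_{j}E_{j}\le\int_{\Omega\cap B_{1}}\left[F(Du)+\Lambda\right]\dx.
$$
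We now pass to the limit in \eqref{lip}, using \eqref{jen} and the bound $\snr{\Omega\cap B_{1}}\ge\snr{B_{\kappa(\Omega)}}$. The result is
$$
\nr{Du}_{L^{\infty}(\Omega\cap B_{\sigma})}\le c\left(\frac{1}{(1-\sigma)^{n}}\int_{\Omega\cap B_{1}}\left[F(Du)+1\right]\dx\right)^{d}+c\,\PP(f;B_{1})^{\frac{1}{p-1}}.
$$
Scaling back, and using \eqref{lor} when $n\ge3$, we obtain \eqref{main}. \qed

\section{A counterexample and proof of Theorem \ref{t2}}\label{ce}
The example is built from planar maps of small amplitude whose gradient cannot be reduced near the origin without being increased elsewhere. We place such maps along a sequence of parallel planes, and choose $G$ so that the increase is too expensive.

\subsection{Rigid planar maps}
Identify $\mathbb{C}$ with $\R^{2}\times\{0\}\subset\R^{N}$, and use polar coordinates $(r,\theta)$ for $y$ in the unit disc $\mathbb{D}\subset\R^{2}$. For an integer $k\ge2$ let
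$$
V_{k}(y):=\frac{r\,\mathrm{e}^{\mathrm{i}k\theta}}{\sqrt{1+k^{2}}},\qquad\qquad\lambda_{k}(y):=\frac{k^{2}+1}{2\pi}\,r^{k^{2}-1}.
$$
Then $\snr{DV_{k}}=1$, $\snr{V_{k}}\le1/k$ and $\lambda_{k}\le k^{2}$. For $\alpha>0$ one computes
$$
\Div\big(r^{\alpha}D(r\mathrm{e}^{\mathrm{i}k\theta})\big)=(1+\alpha-k^{2})\,r^{\alpha-1}\mathrm{e}^{\mathrm{i}k\theta}.
$$
Hence the Lipschitz field $\lambda_{k}DV_{k}$ is divergence free, and
\begin{equation}\label{rig}
\Div(\lambda_{k}DV_{k})=0,\qquad\qquad\int_{\{\snr{y}<s\}}\lambda_{k}\dy=s^{k^{2}+1}\quad\mbox{for }0<s\le1.
\end{equation}
For $(y,\xi)\in\mathbb{D}\times\R^{n-2}$ define
$$
W_{k}(y,\xi):=V_{k}(y)\cos(k\snr{\xi})\quad\mbox{if }\snr{\xi}\le\frac{\pi}{2k},\qquad\qquad W_{k}(y,\xi):=0\quad\mbox{otherwise}.
$$
This map is Lipschitz, and on its support $\snr{DW_{k}}^{2}=\cos^{2}(k\snr{\xi})+k^{2}\snr{V_{k}}^{2}\sin^{2}(k\snr{\xi})\le1$.

\subsection{The integrand and the boundary datum}
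Let $G_{0}(t):=(1+t^{2})^{p/2}-1$ and $M_{0}:=1$. For $j\ge1$ we choose $M_{j}\ge M_{j-1}+1$ inductively, and set
$$
k_{j}:=\left\lceil2^{j+3}(1+G_{0}(M_{j}))^{\frac{1}{n-2}}\right\rceil,\qquad\qquad K_{j}:=\exp(njk_{j}^{2}).
$$
Since $p>1$ and $\gamma>2/(n-2)$, we can take $M_{j}$ so large that
\begin{equation}\label{mj}
M_{j}\sum_{1\le l<j}K_{l}\le G_{0}(M_{j}),\qquad\qquad\log K_{j}\le G_{0}(M_{j}/2)^{\gamma}.
\end{equation}
Let $\chi\in C^{\infty}(\R)$ be convex, with $(s-1)_{+}\le\chi(s)\le s_{+}$, and define
$$
G(t):=G_{0}(t)+\sum_{j\ge1}\chi\big(K_{j}(t-M_{j})\big).
$$
The sum is locally finite and vanishes for $t\le2$. So $F$ is smooth, and \eqref{f0}, \eqref{low} and the lower bound on $\partial^{2}F$ are inherited from $G_{0}$. At most $2t$ indices satisfy $M_{j}<2t$. By \eqref{mj}, therefore,
$$
G(2t)\le G_{0}(2t)+4t^{2}\exp\big(G_{0}(t)^{\gamma}\big),
$$
and \eqref{up} follows. Also by \eqref{mj}, $G(M_{j})\le2G_{0}(M_{j})$, so that $G(M_{j})k_{j}^{2-n}\le2^{-j}$.

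Let $\Omega:=\mathbb{D}\times(0,1)\times(-1,1)^{n-3}$ for the boundary example, and $\Omega:=\mathbb{D}\times(-1,1)^{n-2}$ for the interior one. Let $\xi_{j}:=(2^{-j},0,\dots,0)\in\R^{n-2}$ and
$$
u_{0}(y,\xi):=\sum_{j\ge1}M_{j}W_{k_{j}}(y,\xi-\xi_{j}).
$$
Since $\pi/(2k_{j})<2^{-j-2}$, the terms have disjoint supports. Hence
$$
\int_{\Omega}F(Du_{0})\dx\le c(n)\sum_{j\ge1}G(M_{j})k_{j}^{2-n}\le c(n).
$$
In particular the series converges in $W^{1,p}$, and $u_{0}$ has zero trace on $\partial\Omega\cap B_{1/2}$. By the direct method, \eqref{fun} with $f=0$ has a minimizer $u\in u_{0}+W^{1,p}_{0}(\Omega,\R^{N})$. It satisfies $\int_{\Omega}F(Du)\dx\le c(n)$. Since $s_{+}\le\chi(s)+1$, this gives
\begin{equation}\label{pen}
\int_{\Omega}(\snr{Du}-M_{j})_{+}\dx\le\frac{c(n)}{K_{j}}\qquad\mbox{for every }j\ge1.
\end{equation}

\subsection{Blow-up of the gradient}
We claim that, for all large $j$,
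\begin{equation}\label{blow}
\nr{Du}_{L^{\infty}(\Omega\cap B_{2^{2-j}})}>M_{j}/2.
\end{equation}
Suppose that \eqref{blow} fails for some $j$, and drop the index from $M_{j}$, $k_{j}$ and $K_{j}$. Let
$$
\eps:=2^{-j(k^{2}+1)},\qquad h:=\frac{\sqrt\eps}{2k},\qquad Z:=\{\xi\in\R^{n-2}\colon\snr{\xi-\xi_{j}}<h\}.
$$
The set $\{\snr{y}<2^{-j}\}\times Z$ lies in $\Omega\cap B_{2^{2-j}}$. So, almost everywhere on $\mathbb{D}\times Z$,
\begin{equation}\label{pt}
\snr{Du}\le M-\tfrac M2\one_{\{\snr{y}<2^{-j}\}}+(\snr{Du}-M)_{+}.
\end{equation}
On $\mathbb{D}\times Z$ we have $D_{y}u_{0}=M\cos(k\snr{\xi-\xi_{j}})DV_{k}$, and the cosine is at least $1-k^{2}h^{2}/2=1-\eps/8$. Since $u-u_{0}\in W^{1,1}_{0}(\Omega,\R^{N})$, it follows from \eqref{rig} that
$$
M\left(1-\frac\eps8\right)\le\frac{1}{\snr{Z}}\int_{\mathbb{D}\times Z}\lambda_{k}DV_{k}:D_{y}u_{0}\dx=\frac{1}{\snr{Z}}\int_{\mathbb{D}\times Z}\lambda_{k}DV_{k}:D_{y}u\dx.
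$$
By \eqref{pt}, \eqref{rig} and \eqref{pen}, the right-hand side is at most
$$
\frac{1}{\snr{Z}}\int_{\mathbb{D}\times Z}\lambda_{k}\snr{Du}\dx\le M\left(1-\frac\eps2\right)+\frac{c(n)k^{2}}{h^{n-2}K}.
$$
As $M\ge1$, we conclude that
$$
\exp(njk^{2})=K\le c(n)k^{n}\eps^{-n/2}\le c(n)k^{n}\exp(njk^{2}/2).
$$
This is false for large $j$, which proves \eqref{blow}. Since $M_{j}\to\infty$, Theorem \ref{t2} follows. \qed

\end{document}
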